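\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,booktabs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newproof{pf}{Proof}

\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}\newcommand{\bR}{\mathbf{R}_{\mathcal{E}}}
\newcommand{\ba}{\mathbf{a}}\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\none}[1]{\lVert#1\rVert_1}
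\newcommand{\ntwo}[1]{\lVert#1\rVert_2}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{frontmatter}

\title{\bf An Entrywise Proof of Stable Restoration and Separation\\ of Approximately Sparse Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Studer and Baraniuk established coherence-based guarantees for restoring or separating approximately sparse signals in a pair of dictionaries, with noise and with three levels of support-set knowledge. This paper derives all three guarantees from the triangle inequality applied to one row of the Gram matrix. The proof is self-contained and uses no eigenvalue, matrix-norm, or restricted-isometry estimate. It yields the original conditions for restoration and a slightly less restrictive one for separation. Two short supplements show that nothing is lost in the error constants, and that separation in two orthonormal bases of coherence $\mu$ is stable up to the noiseless threshold $(\sqrt2-1/2)/\mu$. The latter answers a question of Studer and Baraniuk.
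\end{abstract}

\begin{keyword}
Sparse signal recovery \sep signal restoration \sep signal separation \sep coherence \sep uncertainty relations \sep basis-pursuit denoising
\end{keyword}

\end{frontmatter}

\section{Introduction}

We consider observations of the form
\begin{align}\label{eq:model}
\bz=\bA\bx+\bB\be+\bn,\qquad \ntwo{\bn}\le\varepsilon,
\end{align}
where $\bA\in\mathbb{C}^{M\times N_a}$ and $\bB\in\mathbb{C}^{M\times N_b}$ are arbitrary matrices with unit-norm columns. In \emph{restoration}, $\be$ is sparse interference with known support, and the task is to estimate the approximately sparse vector $\bx$. In \emph{separation}, both vectors are approximately sparse, no support is known, and both must be estimated. No randomness is assumed.

\subsection{Applications for the model \eqref{eq:model}}

Restoration describes declipping and in-painting, where the damaged samples can be located in advance. Separation describes blind click removal and the splitting of an image into cartoon and texture. Studer and Baraniuk \cite{SB} discuss these applications and prove three stability theorems for them \cite[Thms.~2--4]{SB}. Those theorems are our subject.

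\subsection{Contributions}

We give one short proof of all three theorems. It bounds each entry of the error by the residual plus a small multiple of the $\ell_1$-norm of the error, and sums this bound over the relevant support. Two observations adapt it to a pair of dictionaries.
\begin{itemize}
\item \emph{Restoration:} The projected residual is orthogonal to the interfering columns. The bound for those columns therefore has no noise term, and it eliminates the interference in one line. No Gram matrix has to be inverted.
\item \emph{Separation:} The bound for each dictionary is a concave function of the number of dominant entries that it contains. An even split is thus the worst case, and this gives the recovery condition.
\end{itemize}
The complete proof is \ref{app:main}. The remaining appendices are optional. They show that the argument also gives constants no larger than those computed in \cite{SB}, and that it closes the gap between noisy and noiseless separation in two orthonormal bases (ONBs).

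\subsection{Notation}

The columns of $\bA$ and $\bB$ are $\ba_k$ and $\bb_\ell$, and the entries of a vector $\bu$ are $u_k$. For an index set $\cS$, the matrix $\bA_\cS$ consists of the columns in $\cS$, the vector $[\bu]_\cS$ consists of the entries in $\cS$, and $\bu_\cS$ is $\bu$ with all other entries set to zero. We write $\supp_n(\bu)$ for the indices of $n$ entries of largest modulus, $(\cdot)^H$ for the conjugate transpose, and $(\cdot)^\dagger$ for the pseudo-inverse. The coherence parameters are
\begin{align*}
\mu_a=\max_{k\ne\ell}|\ba_k^H\ba_\ell|,\qquad
\mu_b=\max_{k\ne\ell}|\bb_k^H\bb_\ell|,\qquad
\mu_m=\max_{k,\ell}|\ba_k^H\bb_\ell|,
\end{align*}
and $\mu_d=\max\{\mu_a,\mu_b,\mu_m\}$. With $[y]^+=\max\{y,0\}$, we put
\begin{align*}
f(p,q)=[1-\mu_a(p-1)]^+\,[1-\mu_b(q-1)]^+.
\end{align*}
The sparsity levels $n_x,n_w\ge1$ and $n_e\ge0$ are integers.

\subsection{Synopsis}

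Section~\ref{sec:prior} identifies the earlier work on which the proof draws. Section~\ref{sec:main} states the three theorems, Section~\ref{sec:compare} compares constants and thresholds, and Section~\ref{sec:conclusions} concludes. The appendices contain the proofs.

\section{Relevant Prior Art}\label{sec:prior}

\subsection{Perfectly sparse signals and noiseless measurements}

Basis pursuit (BP) recovers every $n_x$-sparse $\bx$ from $\bA\bx$ if $n_x<(1+1/\mu_a)/2$ \cite{DE,GN}. The entrywise estimate that we use goes back to these papers, where it is applied to null vectors. Gribonval and Nielsen \cite{GN} also apply it block by block to unions of ONBs, and our treatment of separation is modeled on theirs. Li and Zhong \cite{LZ} study unions of general bases. For two ONBs, Elad and Bruckstein \cite{EB} obtained the threshold $(\sqrt2-1/2)/\mu_d$, whose sharpness was established by Feuer and Nemirovski \cite{FN}.

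\subsection{Approximately sparse signals and noisy measurements}

Donoho, Elad, and Temlyakov \cite{DET} proved stability of BP denoising for about half the noiseless sparsity level. Cai, Wang, and Xu \cite{CWX} reached the full level by means of Ger\v{s}gorin bounds on the Gram matrix; see \cite{WZWW} for a penalized version.

Another route bounds the $\ell_1$-mass of the error on the support and then invokes the cone constraint of \cite{DH,CRT}. It is developed by Juditsky and Nemirovski \cite{JN}, whose verifiable conditions cover the coherence condition for a single real dictionary. It is also the principle behind the robust null space property \cite[Ch.~4]{FR}. We follow this route.

\subsection{Sparsely corrupted measurements}

The noiseless theory for general pairs of dictionaries is due to Kuppinger, Durisi, and B\"olcskei \cite{KDB} and to Studer, Kuppinger, Pope, and B\"olcskei \cite{SKPB}. Their uncertainty relations rest on the case $\br=\mathbf{0}$ of our inequalities \eqref{eq:entry} and \eqref{eq:sum}. We claim no novelty for these inequalities. Our point is that retaining the residual $\br$ in them suffices for the noisy theory.

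Studer and Baraniuk \cite{SB} regarded the noiseless techniques as not adaptable to \eqref{eq:model} and built on \cite{CWX} instead. Their proof for direct restoration uses a Neumann series and spectral- and Frobenius-norm bounds. For BP restoration, they estimate the restricted isometry constant, the inner products, and the column norms of the projected dictionary. For separation, they bound the norm of a block matrix and maximize the bound over all splits of the support. The extension to analysis-sparse signals in \cite{ASPB} follows the same plan. None of these steps is needed below. Table~\ref{tab:summary} matches the statements.

\begin{table}[t]
\centering
\caption{The guarantees of \cite{SB} and their counterparts in this paper.}\label{tab:summary}
\smallskip
\begin{tabular}{llll}
\toprule
Known supports & In \cite{SB} & Here & Recovery condition\\
\midrule
$\bx$ and $\be$ & Thm.~2 & Theorem~\ref{thm:DR} & identical\\
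$\be$ only & Thm.~3 & Theorem~\ref{thm:RES} & identical\\
None & Thm.~4 & Theorem~\ref{thm:SEP} & slightly relaxed\\
\bottomrule
\end{tabular}
\end{table}

\section{Main Results}\label{sec:main}

We state the theorems with explicit constants. Each bounds the error in the $\ell_1$-norm, and hence in the $\ell_2$-norm used in \cite{SB}.

In the two restoration problems, $\cE=\supp(\be)$ has $n_e$ elements, $\cX=\supp_{n_x}(\bx)$, and $\bR$ is the orthogonal projector onto the orthogonal complement of the range of $\bB_\cE$. We abbreviate
\begin{align*}
\lambda=1+\mu_a,\qquad \kappa=1-\mu_b(n_e-1),\qquad \nu=\mu_a+\frac{n_e\mu_m^2}{\kappa}.
\end{align*}
For $m\ge1$, division by $\kappa$ shows that
\begin{align}\label{eq:equiv}
m\,n_e\mu_m^2<f(m,n_e)\quad\Longleftrightarrow\quad \kappa>0\ \text{ and }\ m\nu<\lambda.
\end{align}

\subsection{Direct restoration: Both support sets known}

When $\cX$ and $\cE$ are available, the estimate is obtained by least squares.

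\begin{thm}[Direct restoration]\label{thm:DR}
Assume \eqref{eq:model} and $n_xn_e\mu_m^2<f(n_x,n_e)$. Then $\bB_\cE$ and $\bR\bA_\cX$ have full column rank, and the estimate
\begin{align*}
(\mathrm{DR})\qquad [\hat\bx]_\cX=(\bR\bA_\cX)^\dagger\bR\bz,\qquad [\hat\bx]_{\cX^c}=\mathbf{0}
\end{align*}
obeys
\begin{align*}
\none{\bx-\hat\bx}\le\frac{n_x}{\lambda-n_x\nu}\bigl(\varepsilon+\none{\bx-\bx_\cX}\bigr)+\none{\bx-\bx_\cX}.
\end{align*}
\end{thm}
\begin{pf}
See \ref{app:DR}.
\end{pf}

\subsection{BP restoration: Only the interference support known}

Without knowledge of $\cX$, least squares gives way to $\ell_1$-minimization.

\begin{thm}[BP restoration]\label{thm:RES}
Assume \eqref{eq:model}, $\varepsilon\le\eta$, and $2n_xn_e\mu_m^2<f(2n_x,n_e)$. Then $\bB_\cE$ has full column rank, and every solution $\hat\bx$ of
\begin{align*}
(\mathrm{BP}\text{-}\mathrm{RES})\qquad \text{minimize }\ \none{\tilde\bx}\quad\text{subject to }\ \ntwo{\bR(\bz-\bA\tilde\bx)}\le\eta
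\end{align*}
obeys
\begin{align*}
\none{\bx-\hat\bx}\le\frac{2n_x(\varepsilon+\eta)+2\lambda\none{\bx-\bx_\cX}}{\lambda-2n_x\nu}.
\end{align*}
\end{thm}
\begin{pf}
See \ref{app:RES}.
\end{pf}

The case $n_e=0$ is the single-dictionary guarantee \cite[Thm.~1]{SB}.

\subsection{BP separation: Neither support set known}

Write $\bD=[\,\bA\ \bB\,]$ and $\bw^T=[\,\bx^T\ \be^T\,]$, so that $\bz=\bD\bw+\bn$, and let $\cW=\supp_{n_w}(\bw)$. We label the dictionaries so that $\mu_b\le\mu_a$. The hypothesis of \cite[Thm.~4]{SB} is
\begin{align}\label{eq:SBcond}
n_w<\max\left\{\frac{2(1+\mu_a)}{\mu_a+2\mu_d+\sqrt{\mu_a^2+\mu_m^2}},\ \frac{1+\mu_d}{2\mu_d}\right\}.
\end{align}

\begin{thm}[BP separation]\label{thm:SEP}
Assume \eqref{eq:model} and $\varepsilon\le\eta$. Suppose that
\begin{align}\label{eq:cond}
d=1+\alpha-\frac{n_w}{2}(\alpha+3\mu_d)>0\quad\text{for some }\alpha\in\{\mu_a,\mu_d\},
\end{align}
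as is the case whenever \eqref{eq:SBcond} holds. Then every solution $\hat\bw$ of
\begin{align*}
(\mathrm{BP}\text{-}\mathrm{SEP})\qquad \text{minimize }\ \none{\tilde\bw}\quad\text{subject to }\ \ntwo{\bz-\bD\tilde\bw}\le\eta
\end{align*}
obeys
\begin{align*}
\none{\bw-\hat\bw}\le\frac{2n_w(\varepsilon+\eta)+2(d+2\mu_dn_w)\none{\bw-\bw_\cW}}{d}.
\end{align*}
\end{thm}
\begin{pf}
See \ref{app:SEP}.
\end{pf}

Condition \eqref{eq:cond} is \eqref{eq:SBcond} with $\sqrt{\mu_a^2+\mu_m^2}$ replaced by $\max\{\mu_a,\mu_m\}$.

\section{Comparison of the Recovery Guarantees}\label{sec:compare}

\subsection{Error constants}

The theorems of \cite{SB} assert the existence of constants that depend only on the coherence parameters and sparsity levels, so Section~\ref{sec:main} contains them in full. Their proofs also produce particular $\ell_2$-constants, which can be smaller than our $\ell_1$-constants. The same argument recovers these as well.

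\begin{prop}[$\ell_2$-constants]\label{prop:const}
Let $\rho=\varepsilon+\eta$, and let $\sigma$ denote $\none{\bx-\bx_\cX}$ for restoration and $\none{\bw-\bw_\cW}$ for separation. Under the hypotheses of Theorems~\ref{thm:DR}, \ref{thm:RES}, and~\ref{thm:SEP}, respectively,
\begin{align}
\ntwo{\bx-\hat\bx}&\le\frac{\varepsilon+\sigma}{\sqrt{\lambda-n_x\nu}}+\sigma,\label{eq:c1}\\
\ntwo{\bx-\hat\bx}&\le\frac{1}{\sqrt\lambda}\left(\rho+2\sqrt\nu\;\frac{\sqrt{n_x(1+\delta_a)}\,\rho+\lambda\sigma}{\lambda-2n_x\nu}\right),\label{eq:c2}\\
\ntwo{\bw-\hat\bw}&\le\frac{1}{\sqrt{1+\mu_d}}\left(\rho+2\sqrt{\mu_d}\;\frac{\sqrt{n_w(1+\delta)}\,\rho+(d+2\mu_dn_w)\sigma}{d}\right),\label{eq:c3}
\end{align}
where $\delta_a=\mu_a(n_x-1)$ and $\delta=n_w(\alpha+\mu_d)/2-\alpha$, so that $d=1-\delta-\mu_dn_w$.
\end{prop}
\begin{pf}
See \ref{app:const}.
\end{pf}

None of these bounds exceeds its counterpart in \cite[Apps.~B--D]{SB}.
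\begin{itemize}
\item \emph{Direct restoration:} In place of $(\lambda-n_x\nu)^{-1/2}$, the bound in \cite{SB} has a factor of at least $\sqrt{n_x}/(\lambda-n_x\nu)$. Since $\lambda-n_x\nu\le1$, \eqref{eq:c1} gains a factor of at least $\sqrt{n_x}$ in the noise term.
\item \emph{BP restoration:} The bound in \cite{SB} is \eqref{eq:c2} with $\delta_a$ increased by $n_xn_e\mu_m^2/\kappa$.
\item \emph{BP separation:} The bound in \cite{SB} is \eqref{eq:c3} with $\delta$ replaced, also inside $d$, by
\begin{align*}
\min\Bigl\{\tfrac12\Bigl(\mu_a(n_w-2)+n_w\sqrt{\mu_a^2+\mu_m^2}\Bigr),\ \mu_d(n_w-1)\Bigr\}.
\end{align*}
Our $\delta$ is at most the first entry for $\alpha=\mu_a$ and equals the second for $\alpha=\mu_d$, and \eqref{eq:c3} is nondecreasing in $\delta$.
\end{itemize}

\subsection{Separation in two orthonormal bases}

For two ONBs, the first entry in \eqref{eq:SBcond} is $2/(3\mu_d)$, which falls short of the noiseless threshold of \cite{EB}. Studer and Baraniuk ask whether noise and approximate sparsity cause this loss, or whether it comes from their proof \cite[Sec.~3.3]{SB}. It comes from the proof.

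\begin{thm}[Two ONBs]\label{thm:ONB}
Assume \eqref{eq:model}, $\varepsilon\le\eta$, $\mu_a=\mu_b=0$, and $\mu_dn_w<\sqrt2-1/2$. Then every solution $\hat\bw$ of $(\mathrm{BP}\text{-}\mathrm{SEP})$ obeys
\begin{align*}
\none{\bw-\hat\bw}\le\frac{4n_w(\varepsilon+\eta)+4\none{\bw-\bw_\cW}}{1-\frac12\left(\mu_dn_w+\frac12\right)^2}.
\end{align*}
\end{thm}
\begin{pf}
See \ref{app:ONB}.
\end{pf}

For a fixed real dictionary, exact recovery is already known to imply stability with constants that depend on the dictionary \cite{JN}. The constants in Theorem~\ref{thm:ONB} depend only on $\mu_d$ and $n_w$.

\section{Conclusions}\label{sec:conclusions}

The three stability theorems of \cite{SB} follow from the inequality behind the noiseless uncertainty relations, once the residual is kept in it. The factor of two between direct and BP restoration is the factor of two in the cone constraint, and the separation condition comes from concavity. We have not tried to optimize the constants beyond matching those of \cite{SB}.

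\appendix

\section{Proof of Theorems~\ref{thm:DR}--\ref{thm:SEP}}\label{app:main}

\subsection{Prerequisites}

\paragraph{Entrywise inequality}
Let $\bu$ and $\bv$ be arbitrary and put $\br=\bA\bu+\bB\bv$. Since $\ba_k^H\ba_k=1$,
\begin{align*}
\ba_k^H\br-(1+\mu_a)u_k=-\mu_au_k+\sum_{j\ne k}(\ba_k^H\ba_j)u_j+\sum_\ell(\ba_k^H\bb_\ell)v_\ell.
\end{align*}
The triangle inequality gives
\begin{align}\label{eq:entry}
|\ba_k^H\br-(1+\mu_a)u_k|\le\mu_a\none{\bu}+\mu_m\none{\bv}.
\end{align}
Summing over a set $\cS$ of $s$ indices, we get
\begin{align}\label{eq:sum}
(1+\mu_a)\none{\bu_\cS}\le\none{\bA_\cS^H\br}+s\bigl(\mu_a\none{\bu}+\mu_m\none{\bv}\bigr).
\end{align}
Here $\none{\bA_\cS^H\br}\le s\ntwo{\br}$, because the columns have unit norm. The same derivation applies with the two dictionaries exchanged, and with any upper bounds in place of the coherence parameters.

\paragraph{Cone constraint}
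Suppose that $\none{\by+\bh}\le\none{\by}$. For any set $\cS$,
\begin{align*}
\none{\by_\cS}+\none{\by_{\cS^c}}\ge\none{\by+\bh}\ge\none{\by_\cS}-\none{\bh_\cS}+\none{\bh_{\cS^c}}-\none{\by_{\cS^c}},
\end{align*}
and therefore
\begin{align}\label{eq:cone}
\none{\bh}\le2\none{\bh_\cS}+2\none{\by-\by_\cS}.
\end{align}

\subsection{Eliminating the interference}

In both restoration theorems, $\kappa>0$ by \eqref{eq:equiv}. Suppose that $\bv$ is supported on $\cE$ and that $\br=\bA\bu+\bB\bv$ satisfies $\bB_\cE^H\br=\mathbf{0}$. Then \eqref{eq:sum}, applied to $\bB$ and $\cE$, says that
\begin{align*}
\kappa\none{\bv}\le n_e\mu_m\none{\bu}.
\end{align*}
The case $\bu=\mathbf{0}$, $\br=\mathbf{0}$ shows that $\bB_\cE$ has full column rank.

For every $\bu$, the vector $\br=\bR\bA\bu$ has the form just considered, by the definition of $\bR$. Inserting the bound on $\none{\bv}$ into \eqref{eq:sum} gives
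\begin{align}\label{eq:proj}
\lambda\none{\bu_\cX}\le\none{\bA_\cX^H\br}+n_x\nu\none{\bu}\le n_x\ntwo{\br}+n_x\nu\none{\bu}.
\end{align}

\subsection{Direct restoration}\label{app:DR}

By \eqref{eq:equiv}, $n_x\nu<\lambda$. For $\bu$ supported on $\cX$, \eqref{eq:proj} becomes
\begin{align*}
(\lambda-n_x\nu)\none{\bu}\le n_x\ntwo{\bR\bA\bu},
\end{align*}
so $\bR\bA_\cX$ has full column rank. Now take $\bu=\hat\bx-\bx_\cX$. Since
\begin{align*}
\bR\bz=\bR\bA\bx_\cX+\bR(\bA\bx_{\cX^c}+\bn),
\end{align*}
the vector $\bR\bA\bu$ is the orthogonal projection of $\bR(\bA\bx_{\cX^c}+\bn)$ onto the range of $\bR\bA_\cX$. Its $\ell_2$-norm is thus at most $\none{\bx_{\cX^c}}+\varepsilon$. Theorem~\ref{thm:DR} follows from $\none{\bx-\hat\bx}=\none{\bu}+\none{\bx_{\cX^c}}$. \qed

\subsection{BP restoration}\label{app:RES}

Take $\bu=\hat\bx-\bx$ and $\br=\bR\bA\bu$. We have $\ntwo{\bR(\bz-\bA\bx)}=\ntwo{\bR\bn}\le\varepsilon$. Hence $\bx$ is feasible, $\none{\hat\bx}\le\none{\bx}$, and $\ntwo{\br}\le\varepsilon+\eta$. By \eqref{eq:cone} and \eqref{eq:proj},
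\begin{align*}
\lambda\none{\bu}\le2n_x(\varepsilon+\eta)+2n_x\nu\none{\bu}+2\lambda\none{\bx-\bx_\cX}.
\end{align*}
Since $2n_x\nu<\lambda$ by \eqref{eq:equiv}, this is Theorem~\ref{thm:RES}. \qed

\subsection{BP separation}\label{app:SEP}

Because $\sqrt{\mu_a^2+\mu_m^2}\ge\mu_d$, the two alternatives in \eqref{eq:SBcond} imply \eqref{eq:cond} with $\alpha=\mu_a$ and $\alpha=\mu_d$, respectively.

Let $\bh=\hat\bw-\bw$, write $\bh^T=[\,\bu^T\ \bv^T\,]$, and put $\br=\bD\bh$. As $\bw$ is feasible, $\none{\hat\bw}\le\none{\bw}$ and $\ntwo{\br}\le\varepsilon+\eta$. Let $\cS$ and $\cT$ be the parts of $\cW$ that belong to $\bA$ and $\bB$, with sizes $s+t=n_w$, and set $\beta=\mu_d-\alpha\ge0$.

We use \eqref{eq:sum} with $\alpha$ in place of $\mu_a$ and $\mu_b$, and with $\mu_d$ in place of $\mu_m$. Since
\begin{align*}
\alpha\none{\bu}+\mu_d\none{\bv}=\mu_d\none{\bh}-\beta\none{\bu}\le\mu_d\none{\bh}-\beta\none{\bu_\cS},
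\end{align*}
and likewise for $\bv$, we obtain
\begin{align}\label{eq:blocks}
\none{\bu_\cS}\le\frac{\none{\bA_\cS^H\br}+s\mu_d\none{\bh}}{1+\alpha+\beta s},\qquad
\none{\bv_\cT}\le\frac{\none{\bB_\cT^H\br}+t\mu_d\none{\bh}}{1+\alpha+\beta t}.
\end{align}
The function $\phi(y)=y/(1+\alpha+\beta y)$ is concave for $y\ge0$, so
\begin{align*}
\phi(s)+\phi(t)\le2\phi(n_w/2)=\frac{n_w}{\gamma},\qquad \gamma=1+\alpha+\frac{\beta n_w}{2}=d+2\mu_dn_w.
\end{align*}
Adding the inequalities \eqref{eq:blocks} therefore gives $\gamma\none{\bh_\cW}\le n_w(\ntwo{\br}+\mu_d\none{\bh})$. By \eqref{eq:cone},
\begin{align*}
\gamma\none{\bh}\le2n_w(\varepsilon+\eta)+2\mu_dn_w\none{\bh}+2\gamma\none{\bw-\bw_\cW},
\end{align*}
which is Theorem~\ref{thm:SEP}. \qed

\section{Proof of Proposition~\ref{prop:const}}\label{app:const}

We keep the notation of \ref{app:main} and add two standard devices. A quadratic estimate, as in \cite{DET,CWX}, converts $\ell_1$-bounds into $\ell_2$-bounds. A choice of phases, as in the Hal\'asz--Montgomery inequality \cite{Mon}, sharpens the noise term.

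\paragraph{Restoration}
For $\br=\bR\bA\bu$, the bound on $\none{\bv}$ turns \eqref{eq:entry} into $|\ba_k^H\br-\lambda u_k|\le\nu\none{\bu}$. Multiply by $|u_k|$, sum over $k$, and use $(\bA\bu)^H\br=\ntwo{\br}^2$ to get
\begin{align}\label{eq:quad}
\lambda\ntwo{\bu}^2\le\ntwo{\br}^2+\nu\none{\bu}^2.
\end{align}
In direct restoration, $\none{\bu}^2\le n_x\ntwo{\bu}^2$ and $\ntwo{\br}\le\varepsilon+\sigma$, which proves \eqref{eq:c1}.

For BP restoration, let $\bg$ have entries of modulus one on $\cX$, with the phases of $\bA^H\br$, and zeros elsewhere. Then
\begin{align*}
\none{\bA_\cX^H\br}=(\bA\bg)^H\br\le\ntwo{\bA\bg}\,\rho,\qquad \ntwo{\bA\bg}^2\le n_x+\mu_an_x(n_x-1).
\end{align*}
Now \eqref{eq:cone} and the first inequality in \eqref{eq:proj} give
\begin{align*}
(\lambda-2n_x\nu)\none{\bu}\le2\sqrt{n_x(1+\delta_a)}\,\rho+2\lambda\sigma.
\end{align*}
By \eqref{eq:quad}, $\sqrt\lambda\,\ntwo{\bu}\le\rho+\sqrt\nu\,\none{\bu}$, and \eqref{eq:c2} follows.

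\paragraph{Separation}
Let $\bg^T=[\,\bp^T\ \bq^T\,]$ be supported on $\cW$ and have the phases of $\bD^H\br$, with moduli $1/(1+\alpha+\beta s)$ on $\cS$ and $1/(1+\alpha+\beta t)$ on $\cT$. The two noise terms in \eqref{eq:blocks} add up to $(\bD\bg)^H\br$. Expanding the square and using $\alpha\le\mu_d$ and $\none{\bg}^2\le n_w\ntwo{\bg}^2$, we find
\begin{align*}
\ntwo{\bD\bg}^2&\le(1-\alpha)\ntwo{\bg}^2+\alpha\bigl(\none{\bp}^2+\none{\bq}^2\bigr)+2\mu_d\none{\bp}\none{\bq}\\
&\le(1-\alpha)\ntwo{\bg}^2+\tfrac12(\alpha+\mu_d)\none{\bg}^2\le(1+\delta)\ntwo{\bg}^2.
\end{align*}
The function $\psi(y)=y/(1+\alpha+\beta y)^2$ is concave where $0\le\beta y\le2(1+\alpha)$, and this covers $[0,n_w]$ by \eqref{eq:cond}. Hence $\ntwo{\bg}^2=\psi(s)+\psi(t)\le n_w/\gamma^2$. The last step of \ref{app:SEP} now gives
\begin{align*}
d\,\none{\bh}\le2\sqrt{n_w(1+\delta)}\,\rho+2\gamma\sigma.
\end{align*}
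Finally, \eqref{eq:entry} with every coherence parameter replaced by $\mu_d$ yields, as in \eqref{eq:quad}, the bound $(1+\mu_d)\ntwo{\bh}^2\le\rho^2+\mu_d\none{\bh}^2$. Taking square roots proves \eqref{eq:c3}. \qed

\section{Proof of Theorem~\ref{thm:ONB}}\label{app:ONB}

We use the notation of \ref{app:SEP}, with $\mu=\mu_d$ and $\rho=\varepsilon+\eta$. By symmetry, we may assume $s\ge t$. Inequality \eqref{eq:sum} gives
\begin{align*}
\none{\bu_\cS}\le s\rho+\mu s\bigl(\none{\bh}-\none{\bu}\bigr),\qquad
\none{\bv_\cT}\le t\rho+\mu t\none{\bu}.
\end{align*}
Let $\omega=(1+\mu t)/(1+\mu s)\le1$, so that $\mu(\omega s-t)=1-\omega$. Adding $\omega$ times the first inequality to the second yields
\begin{align*}
\omega\none{\bu_\cS}+\none{\bv_\cT}+(1-\omega)\none{\bu}\le n_w\rho+\omega\mu s\none{\bh}.
\end{align*}
The left-hand side is at least $\none{\bh_\cW}$. By \eqref{eq:cone},
\begin{align*}
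(1-2\omega\mu s)\none{\bh}\le2n_w\rho+2\none{\bw-\bw_\cW}.
\end{align*}
The arithmetic--geometric mean inequality and $\mu s<1$ give
\begin{align*}
1-2\omega\mu s=\frac{1-2\mu s\left(\mu t+\frac12\right)}{1+\mu s}\ge\frac{1-\frac12\left(\mu n_w+\frac12\right)^2}{2}>0,
\end{align*}
and the theorem follows. \qed

\end{document}
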